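\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\proofend}{\hfill{$\Box$}\medskip}
\newcommand{\bde}{{\mathbf{e}}}
\newcommand{\bdx}{{\mathbf{x}}}
\newcommand{\bdy}{{\mathbf{y}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\cS}{{\mathcal{S}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\begin{document}
\title{Ces\`aro means on the parabolic biangle via a factorization
of the Poisson operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\small\bf Abstract. }
{\small
We give a short proof of the theorem of zu Castell, Filbir and Xu that the
Ces\`aro $(C,\delta)$ means of the Jacobi expansion of a continuous function on
the parabolic biangle converge uniformly if $\delta>\alpha+\beta+1$. The Poisson
operator of the expansion is a product of two operators with elementary kernels.
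The theorem then follows from the Cauchy--Schwarz inequality and Cauchy's integral
formula. The proof needs no convolution structure and no asymptotics of Jacobi
polynomials, and it weakens the hypothesis $\alpha-\frac12\geq\beta\geq0$ to
$\alpha,\beta\geq0$. As a supplement we show that, under the original hypothesis,
$\delta>\alpha+\beta+\frac12$ is sufficient. This disproves the conjecture that
the index $\alpha+\beta+1$ is sharp.
}

{\small\bf Keywords. }
{\small Ces\`aro summability, parabolic biangle, Jacobi polynomials in two
variables, Poisson kernel}

\section{Introduction}
\label{sec:introduction}

Summability of orthogonal expansions in several variables is best understood on
the sphere, the ball and the simplex, where the reproducing kernels are averages
of a single polynomial in one variable (cf. \cite{DaiX,Du01}). No such formula is
known at a general pair of points of the \emph{parabolic biangle}
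$$
B=\{\bdx=(x_1,x_2)\in\mathbb{R}^2: x_1^2\leq x_2\leq 1\},
$$
and analysis on this domain is much less developed (cf. \cite{Xu21,Xu26}).

For $\alpha,\beta\geq0$ let $\mu$ be the probability measure on $B$ given by
$$
d\mu(\bdx)=W^{\alpha,\beta}(\bdx)\,d\bdx
=c_{\alpha,\beta}\,(1-x_2)^{\alpha-\frac12}(x_2-x_1^2)^{\beta-\frac12}\,d\bdx .
$$
The Jacobi polynomials on $B$, due to Agahanov and Koornwinder (cf. \cite{Ko75}),
are
\begin{equation}
\label{basis}
p_{n,k}(\bdx)=c_{n,k}\,P_{n-k}^{(\alpha-\frac12,\beta+k)}(2x_2-1)\,
x_2^{k/2}\,P_k^{(\beta-\frac12,\beta-\frac12)}\big(x_1/\sqrt{x_2}\big),
\quad 0\leq k\leq n.
\end{equation}
The polynomial $p_{n,k}$ has total degree $n$. We choose $c_{n,k}>0$ so that these
polynomials form an orthonormal basis of $L^2(\mu)$. With
$\widehat f(n,k)=\int_Bfp_{n,k}\,d\mu$ and $A_n^\delta=\binom{n+\delta}{n}$, the
projections and the \emph{Ces\`aro $(C,\delta)$ means} of a function $f$ are
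$$
\cP_nf=\sum_{k=0}^n\widehat f(n,k)\,p_{n,k},\qquad
\cS_n^\delta f=\frac1{A_n^\delta}\sum_{j=0}^nA_{n-j}^\delta\,\cP_jf .
$$

\medskip
Zu Castell, Filbir and Xu \cite{CFX} proved that $\cS_n^\delta f\to f$ uniformly
for all $f\in C(B)$ if $\alpha-\frac12\geq\beta\geq0$ and $\delta>\alpha+\beta+1$.
They first reduce the problem to the corner $\bde=(1,1)$ by the product formula of
Koornwinder and Schwartz \cite{Ko97}, and compute the kernel there from
Koornwinder's addition formula for Jacobi polynomials. They then insert an
expansion of the univariate Ces\`aro kernel and pointwise bounds for Jacobi
polynomials and kernels, and estimate the resulting triple integrals case by case.
The later account in \cite{Xu21} relies on this proof, and we know of no other.

The proof given here uses none of these steps. It starts from the identity
$$
2n=(2n-k)+k .
$$
Here $2n-k$ is the degree of $p_{n,k}$ when $B$ is viewed as a quarter of the
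sphere, and $k$ is its degree in the angular variable. Each of these two degrees
has an elementary Poisson kernel, so the Poisson operator for the degree $n$ is a
product of two explicit operators. We estimate this product for complex values of
the parameter and recover the Ces\`aro means from their generating function. The
only results quoted are textbook formulas for Gegenbauer polynomials and ordinary
spherical harmonics.

The general techniques are not new. The study of Ces\`aro means through generating
functions is classical (cf. \cite{Kog} for ultraspherical series). Bounds for
semigroups at complex times are a standard route to multiplier theorems
\cite{CCO,DR,Kr}, and local $L^2$ estimates on the cells of a partition were used
for such purposes by Jensen and Nakamura \cite{JN}. Our contribution is the
factorization, together with the weighted estimate that combines the two factors
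without loss.

\medskip
Section \ref{sec:poisson} introduces the two Poisson kernels. Section
\ref{sec:summability} contains the factorization and the statements of the
results. The main result, Theorem \ref{th-main}, is proved in Section
\ref{sec:proof}. Section \ref{sec:proof2}, which is not needed for that proof,
lowers the index by $\frac12$. We write $c$ for positive constants that depend at
most on $\alpha,\beta,\delta$, and $a\sim b$ if $c^{-1}b\leq a\leq cb$. Throughout,
$$
\lambda=\alpha+\beta+\tfrac12 .
$$

\section{Poisson kernels on the biangle}
\label{sec:poisson}

We first recall the facts on Gegenbauer polynomials that we need (cf.
\cite{Du01,Sz75}). For $\nu>0$ let $m_\nu$ be the probability measure on $[-1,1]$
proportional to $(1-s^2)^{\nu-1}ds$, and let $m_0$ have mass $\frac12$ at each of
$\pm1$. For $\nu\geq0$ put $w_\nu=m_{\nu+1/2}$, let $q_k^\nu$ be the orthonormal
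polynomials of $w_\nu$, and let $Z_k^\nu(u)=q_k^\nu(1)q_k^\nu(u)$. Thus
$Z_k^\nu=\frac{k+\nu}{\nu}C_k^\nu$ if $\nu>0$. On $[-1,1]$ we have
$|Z_k^\nu|\leq Z_k^\nu(1)=O(k^{2\nu})$, the generating function
\begin{equation}
\label{gen}
Q_z^\nu(u):=\sum_{k=0}^\infty Z_k^\nu(u)z^k
=\frac{1-z^2}{(1-2zu+z^2)^{\nu+1}},\qquad z\in\mathbb{C},\ |z|<1,
\end{equation}
and Gegenbauer's product formula
\begin{equation}
\label{geg}
q_k^\nu(\cos\phi)\,q_k^\nu(\cos\psi)
=\int_{-1}^1Z_k^\nu(\cos\phi\cos\psi+s\sin\phi\sin\psi)\,dm_\nu(s).
\end{equation}
By orthogonality,
\begin{equation}
\label{norms}
\int_{-1}^1Q_z^\nu\,dw_\nu=1,\qquad
\int_{-1}^1|Q_z^\nu|^2\,dw_\nu=Q_{|z|^2}^\nu(1)\leq\frac2{(1-|z|)^{2\nu+1}} .
\end{equation}

\medskip
The first kernel belongs to the degree $k$. In the coordinates
$\bdx=(\rho\cos\phi,\rho^2)$, $0\leq\rho\leq1$, $0\leq\phi\leq\pi$, the measure
$\mu$ is the product of a probability measure in $\rho$ and the probability
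measure $d\sigma(\phi)=c\sin^{2\beta}\phi\,d\phi$. Moreover, $p_{n,k}$ is a
function of $\rho$ times $q_k^\beta(\cos\phi)$. By (\ref{gen}) and (\ref{geg}),
\begin{equation}
\label{G}
\begin{split}
G_z(\phi,\psi)&:=\sum_{k=0}^\infty z^kq_k^\beta(\cos\phi)\,q_k^\beta(\cos\psi)\\
&\phantom{:}=\int_{-1}^1Q_z^\beta(\cos\phi\cos\psi+s\sin\phi\sin\psi)\,dm_\beta(s).
\end{split}
\end{equation}
The integral operator $G_z$ with this symmetric kernel is a contraction on
$L^2(\sigma)$. We let it act on functions on $B$ in the variable $\phi$, with
$\rho$ fixed. Then $G_zp_{n,k}=z^kp_{n,k}$.

\medskip
The second kernel belongs to the degree $2n-k$. To $\bdx,\bdy\in B$ we assign the
unit vectors
$$
\xi=\Big(x_1,\sqrt{x_2-x_1^2},\sqrt{1-x_2}\Big),\qquad
\eta=\Big(y_1,\sqrt{y_2-y_1^2},\sqrt{1-y_2}\Big),
$$
and for $g\in C[-1,1]$ we define the average
\begin{equation}
\label{V}
V[g](\bdx,\bdy)=\int_{-1}^1\int_{-1}^1
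g(\xi_1\eta_1+s\,\xi_2\eta_2+t\,\xi_3\eta_3)\,dm_\beta(s)\,dm_\alpha(t).
\end{equation}
The next lemma is a special case of Xu's formula for product weights on the sphere
(\cite{Xu97}, cf. also \cite{DaiX}). For completeness we derive it from the case
of ordinary spherical harmonics, by the familiar device of continuation in the
parameters.

\begin{lem}
\label{lem-add}
For $\alpha,\beta\geq0$ and $\ell=0,1,2,\dots$ we have
\begin{equation}
\label{add}
\sum_{2n-k=\ell}p_{n,k}(\bdx)\,p_{n,k}(\bdy)=V[Z_\ell^\lambda](\bdx,\bdy).
\end{equation}
\end{lem}

{\it Proof. }
Let $\Pi_\ell$ be the span of the monomials $y_1^iy_2^j$ with $i+2j\leq\ell$. The
$p_{n,k}$ with $2n-k\leq\ell$ lie in $\Pi_\ell$, and counting shows that they form
an orthonormal basis of it. Put $L=Z_0^\lambda+\dots+Z_\ell^\lambda$. Since
$m_\alpha$ and $m_\beta$ are even, $V[L](\bdx,\cdot)\in\Pi_\ell$. It therefore
suffices to prove, for every $\ell$, the reproducing property
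\begin{equation}
\label{reprod}
\int_BV[L](\bdx,\bdy)\,q(\bdy)\,d\mu(\bdy)=q(\bdx),\qquad q\in\Pi_\ell .
\end{equation}

Suppose first that $2\alpha$ and $2\beta$ are positive integers. Let $S$ be the
unit sphere of
$\mathbb{R}\times\mathbb{R}^{2\beta+1}\times\mathbb{R}^{2\alpha+1}
=\mathbb{R}^{2\lambda+2}$, with normalized surface measure $dv$. The map
$\tau(v_1,v_2,v_3)=(v_1,v_1^2+|v_2|^2)$ sends $S$ onto $B$ and $dv$ to $\mu$, and
$q\circ\tau$ is a polynomial of degree at most $\ell$. As
$Z_j^\lambda(\langle v,v'\rangle)$ is the reproducing kernel of the spherical
harmonics of degree $j$ on $S$,
$$
\int_SL(\langle v,v'\rangle)\,q(\tau v')\,dv'=q(\tau v).
$$
Averaging over the directions of $v_2'$ and $v_3'$ replaces
$L(\langle v,v'\rangle)$ by $V[L](\tau v,\tau v')$, which gives (\ref{reprod}).

For fixed $\bdx$ and $q$, the left side of (\ref{reprod}) is a rational function
of $(\alpha,\beta)\in[0,\infty)^2$, because the coefficients of $L$ and the moments
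of $m_\alpha$, $m_\beta$ and $\mu$ are. It equals $q(\bdx)$ whenever $2\alpha$ and
$2\beta$ are positive integers, and hence identically.
\proofend

By (\ref{add}) and the Cauchy--Schwarz inequality, the absolute values of the terms
in (\ref{add}) add up to at most $Z_\ell^\lambda(1)$. So for $|z|<1$ we have, with
absolute and uniform convergence,
\begin{equation}
\label{H}
H_z(\bdx,\bdy):=\sum_{n,k}z^{2n-k}p_{n,k}(\bdx)\,p_{n,k}(\bdy)
=V[Q_z^\lambda](\bdx,\bdy).
\end{equation}
Furthermore,
\begin{equation}
\label{mean}
\int_BV[g](\bdx,\bdy)\,d\mu(\bdy)=\int_{-1}^1g\,dw_\lambda,\qquad g\in C[-1,1],
\end{equation}
since for $g=Z_\ell^\lambda$ both sides are $1$ if $\ell=0$ and $0$ otherwise. Note
that for $0<r<1$ the kernels $G_r(\phi,\cdot)$ and $H_r(\bdx,\cdot)$ are positive
and have integral $1$.

\section{Summability on the biangle}
\label{sec:summability}

We write the Poisson operator of the expansion in the form
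$$
U_zf=\sum_{n=0}^\infty z^{2n}\,\cP_nf,\qquad |z|<1 .
$$
It is the product of the two operators above, and it controls the Ces\`aro means.

\begin{pro}
\label{pro-factor}
Let $\alpha,\beta\geq0$, let $f$ be bounded and measurable, and let $\bdx\in B$.
For $|z|<1$,
\begin{equation}
\label{factor}
U_zf(\bdx)=\int_BH_z(\bdx,\bdy)\,G_zf(\bdy)\,d\mu(\bdy).
\end{equation}
If $\delta>0$, $n\geq2$ and
$\Gamma_n=\{z:|z|=1-\frac1n,\ \mathrm{Re}\,z\geq0\}$, then
\begin{equation}
\label{cauchy}
|\cS_n^\delta f(\bdx)|\leq c\,n^{-\delta}
\int_{\Gamma_n}\frac{|U_zf(\bdx)|}{|1-z|^{\delta+1}}\,|dz| .
\end{equation}
\end{pro}

{\it Proof. }
As $G_z$ is symmetric, $G_zf$ has the coefficients $z^k\widehat f(n,k)$. By
(\ref{H}), the integral in (\ref{factor}) is thus the absolutely convergent sum
$\sum_{n,k}z^{2n-k}z^k\widehat f(n,k)p_{n,k}(\bdx)=U_zf(\bdx)$.

Since $\sum_nA_n^\delta z^{2n}=(1-z^2)^{-\delta-1}$, the number
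$A_n^\delta\cS_n^\delta f(\bdx)$ is the coefficient of $z^{2n}$ in the even
function $(1-z^2)^{-\delta-1}U_zf(\bdx)$. By Cauchy's formula,
$$
A_n^\delta\,\cS_n^\delta f(\bdx)
=\frac1{\pi i}\int_{\Gamma_n}\frac{U_zf(\bdx)}{(1-z^2)^{\delta+1}}\,
\frac{dz}{z^{2n+1}} .
$$
Now $A_n^\delta\sim n^\delta$, and on $\Gamma_n$ we have $|z|^{2n+1}\sim1$ and
$|1+z|\geq1$. This gives (\ref{cauchy}).
\proofend

Our main result contains the main theorem of \cite{CFX}, which is the case
$\alpha-\frac12\geq\beta\geq0$.

\begin{theorem}
\label{th-main}
Let $\alpha,\beta\geq0$ and $\delta>\alpha+\beta+1$. Then the operators
$\cS_n^\delta$ are uniformly bounded on $C(B)$, and $\cS_n^\delta f\to f$ uniformly
on $B$ for every $f\in C(B)$.
\end{theorem}

In particular, $\delta>1$ suffices for the Chebyshev weight
$1/\sqrt{(1-x_2)(x_2-x_1^2)}$. This case, $\alpha=\beta=0$, is mentioned in the
introduction of \cite{CFX} but lies outside the hypothesis of the theorem there.

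It was conjectured in \cite{CFX} that convergence fails for
$\delta\leq\alpha+\beta+1$. Combining our method with the product formula of
\cite{Ko97} shows that this is not so.

\begin{theorem}
\label{th-half}
If $\alpha-\frac12\geq\beta\geq0$, then the conclusions of Theorem \ref{th-main}
hold for all $\delta>\alpha+\beta+\frac12$.
\end{theorem}

We do not prove that this smaller index is optimal. Since $\cS_n^\delta$ has a
symmetric kernel, both theorems also give uniform boundedness and norm convergence
in $L^p(\mu)$, $1\leq p<\infty$.

\section{Proof of Theorem \ref{th-main}}
\label{sec:proof}

We compare the kernels at a complex point $z$ with the positive kernels at a real
point $r$. Assume that
\begin{equation}
\label{zhr}
\tfrac12\leq|z|<1,\qquad |1-z|\leq h\leq2,\qquad r=1-\tfrac h4 .
\end{equation}
For $u\in[-1,1]$ put $d=\sqrt{2-2u}$, so that $1-2zu+z^2=(1-z)^2+zd^2$. If
$d\geq2h$, this number has modulus at least $d^2/2-h^2\geq d^2/4$. Also
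$|1-z^2|\leq2h$. Hence (\ref{gen}) shows, for $\nu=\beta$ and $\nu=\lambda$, that
\begin{equation}
\label{compare}
Q_r^\nu(u)\sim\frac h{(h+d)^{2\nu+2}},\qquad\text{and}\qquad
|Q_z^\nu(u)|\leq c\,Q_r^\nu(u)\quad\text{if }d\geq2h .
\end{equation}
All our estimates come from (\ref{compare}). We bound each factor in
(\ref{factor}) in an $L^2$ norm weighted by $H_r$.

\begin{lem}
\label{lem-H}
Assume (\ref{zhr}). Then for all $\bdx\in B$,
$$
\int_B\frac{|H_z(\bdx,\bdy)|^2}{H_r(\bdx,\bdy)}\,d\mu(\bdy)
\leq c\,\Big(\frac h{1-|z|}\Big)^{2\lambda+1}.
$$
\end{lem}

{\it Proof. }
Put $g=|Q_z^\lambda|^2/Q_r^\lambda$. By (\ref{H}) and the Cauchy--Schwarz inequality
for the average $V$, the integrand is at most $V[g](\bdx,\bdy)$. So by (\ref{mean})
the integral is at most $\int g\,dw_\lambda$. Using the first part of
(\ref{compare}) where $d\leq2h$, and the second part elsewhere, we get
$$
g\leq c\,h^{2\lambda+1}|Q_z^\lambda|^2+c\,Q_r^\lambda .
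$$
The claim follows from (\ref{norms}), since $h\geq1-|z|$.
\proofend

\begin{lem}
\label{lem-G}
Assume (\ref{zhr}). Then for all $\bdx\in B$ and all measurable $f$ with
$|f|\leq1$,
$$
\int_B|G_zf(\bdy)|^2\,H_r(\bdx,\bdy)\,d\mu(\bdy)\leq c .
$$
\end{lem}

{\it Proof. }
Fix $\rho$, write $\bdy=(\rho\cos\phi,\rho^2)$, and regard $f$ and
$\omega=H_r(\bdx,\bdy)$ as functions of $\phi$. It suffices to show that
\begin{equation}
\label{weighted}
\int_0^\pi|G_zf|^2\,\omega\,d\sigma\leq c\int_0^\pi\omega\,d\sigma ,
\end{equation}
for we can then integrate in $\rho$ and use $\int_BH_r(\bdx,\bdy)\,d\mu(\bdy)=1$.

First, $\omega$ varies slowly at scale $h$. The argument in (\ref{V}) is
$u=\langle a,\eta\rangle$, where $a=(\xi_1,s\xi_2,t\xi_3)$ has length at most $1$
and $\eta=(\rho\cos\phi,\rho\sin\phi,\sqrt{1-\rho^2})$. Thus
$d=(|\eta-a|^2+1-|a|^2)^{1/2}$ is a $1$-Lipschitz function of $\eta$, and hence of
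$\phi$. By (\ref{H}) and the first part of (\ref{compare}),
\begin{equation}
\label{slow}
\omega(\phi)\leq c\,\omega(\psi)\qquad\text{if }|\phi-\psi|\leq8h .
\end{equation}

Second, if $|\phi-\psi|\geq\pi h$, then the argument in (\ref{G}) satisfies
$u\leq\cos(\phi-\psi)$, so that $d\geq2\sin\frac{|\phi-\psi|}2\geq2h$. By the
second part of (\ref{compare}),
\begin{equation}
\label{tail}
\int_{|\psi-\phi|\geq\pi h}|G_z(\phi,\psi)|\,d\sigma(\psi)
\leq c\int_0^\pi G_r(\phi,\psi)\,d\sigma(\psi)=c .
\end{equation}

Now divide $[0,\pi]$ into intervals $I$ at the multiples of $h$. Let $I^*$ be the
set of points of $[0,\pi]$ within distance $\pi h$ of $I$, and split
$f=f\chi_{I^*}+f(1-\chi_{I^*})$. For the first part we use that $G_z$ is a
contraction on $L^2(\sigma)$, and for the second we use (\ref{tail}). This gives
$\int_I|G_zf|^2\,d\sigma\leq c\,\sigma(I^*)$. Since $I^*$ has length less than
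$8h$, it follows from (\ref{slow}) that
$$
\int_I|G_zf|^2\,\omega\,d\sigma\leq c\int_{I^*}\omega\,d\sigma .
$$
No point lies in more than eight of the $I^*$, so summing over $I$ proves
(\ref{weighted}).
\proofend

{\it Proof of Theorem \ref{th-main}. }
Let $|f|\leq1$ and $\gamma=\lambda+\frac12=\alpha+\beta+1$. Apply the
Cauchy--Schwarz inequality to (\ref{factor}) and use the two lemmas with
$h=|1-z|$. We obtain
$$
|U_zf(\bdx)|\leq c\,\Big(\frac{|1-z|}{1-|z|}\Big)^\gamma,
\qquad \bdx\in B,\quad \tfrac12\leq|z|<1 .
$$
On $\Gamma_n$ we have $1-|z|=n^{-1}$ and $|1-z|\sim n^{-1}+|\arg z|$. Hence, for
$\delta>\gamma$ and $n\geq2$, (\ref{cauchy}) gives
$$
|\cS_n^\delta f(\bdx)|\leq c\,n^{\gamma-\delta}
\int_0^\infty(n^{-1}+\theta)^{\gamma-\delta-1}\,d\theta=\frac c{\delta-\gamma}.
$$
So the operators $\cS_n^\delta$ are uniformly bounded on $C(B)$. Since
$A_{n-j}^\delta/A_n^\delta\to1$ for each fixed $j$, we have $\cS_n^\delta f\to f$
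uniformly for every polynomial $f$, and by density for every $f\in C(B)$.
\proofend

\section{Proof of Theorem \ref{th-half}}
\label{sec:proof2}

Half an order is gained by using orthogonality in the variable $z$ as well. The
splitting into a local and a distant part follows the Fefferman--Stein argument for
Bochner--Riesz means (\cite{Fe73}, cf. also \cite{So87}).

\begin{pro}
\label{pro-arc}
Let $\alpha\geq\frac12$, $\beta\geq0$, $n\geq2$ and $n^{-1}\leq h\leq2$, and put
$\Gamma_{n,h}=\{z\in\Gamma_n:|1-z|\leq h\}$. If $|f|\leq1$, then
$$
\int_{\Gamma_{n,h}}|U_zf(\bde)|\,|dz|\leq c\,h\,(nh)^\lambda .
$$
\end{pro}

{\it Proof. }
For $\bdx=\bde$ we have $\xi=(1,0,0)$. So $H_z(\bde,\bdy)=Q_z^\lambda(y_1)$, and by
(\ref{mean}) the image of $\mu$ under $\bdy\mapsto y_1$ is $w_\lambda$. In
particular, the set $E_b=\{\bdy\in B:\sqrt{2-2y_1}\leq b\}$ has measure at most
$c\,b^{2\lambda+1}$. The arc $\Gamma_{n,h}$ has length at most $ch$. By linearity it
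suffices to treat two cases.

\medskip\noindent
{\it Case 1.} The function $f$ vanishes outside $E_{6h}$.

The values at $1$ and the norms of the Jacobi polynomials in (\ref{basis}) (cf.
\cite[(4.1.1), (4.3.3)]{Sz75}) give
$$
p_{j,k}(\bde)^2=c\,Z_k^\beta(1)\,(2j-k+\lambda)\,
\frac{\Gamma(j-k+\alpha+\frac12)\,\Gamma(j+\lambda)}
     {\Gamma(j-k+1)\,\Gamma(j+\beta+1)}
\leq c\,(j+1)^{2\lambda-1}.
$$
Hence $|\cP_jf(\bde)|^2\leq c\,(j+1)^{2\lambda}\|\cP_jf\|_2^2$. By Parseval's
identity, first in $z$ and then on $B$,
$$
\int_{\Gamma_n}|U_zf(\bde)|^2\,|dz|
\leq c\sum_{j=0}^\infty\Big(1-\frac1n\Big)^{4j}(j+1)^{2\lambda}\|\cP_jf\|_2^2
\leq c\,n^{2\lambda}\|f\|_2^2\leq c\,n^{2\lambda}h^{2\lambda+1}.
$$
The Cauchy--Schwarz inequality on $\Gamma_{n,h}$ gives the claim.

\medskip\noindent
{\it Case 2.} The function $f$ vanishes on $E_{6h}$.

It is enough to show that $|U_zf(\bde)|\leq c\,(nh)^\lambda$ for each
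$z\in\Gamma_{n,h}$. Let $r=1-h/4$. Outside $E_{2h}$ we have
$|H_z(\bde,\cdot)|\leq c\,H_r(\bde,\cdot)$ by (\ref{compare}). By Lemma \ref{lem-G}
and the Cauchy--Schwarz inequality, this region contributes at most $c$ to
(\ref{factor}). On $E_{2h}$ we have $|G_zf|\leq c$ by (\ref{tail}), because
$\sqrt{2-2y_1}$ is $1$-Lipschitz in $\phi$ and $2+\pi<6$. Therefore
$$
|U_zf(\bde)|\leq c+c\int_{\{\theta\in[0,\pi]:\ \sin(\theta/2)\leq h\}}
|Q_z^\lambda(\cos\theta)|\sin^{2\lambda}\theta\,d\theta .
$$
Put $a_\pm=1-ze^{\pm i\theta}$. Then
$$
1-2z\cos\theta+z^2=a_+a_-,\qquad 1-z^2=a_++ze^{i\theta}a_-,\qquad
2iz\sin\theta=a_--a_+ .
$$
So $|1-z^2|$ and $\sin\theta$ are both at most $|a_+|+|a_-|$. As also
$\sin\theta\leq2h$, the integrand is at most
$(2h)^\lambda(|a_+|^{-1}+|a_-|^{-1})^{\lambda+1}$. Since
$\int_{-\pi}^\pi|1-ze^{i\theta}|^{-\lambda-1}d\theta\leq c\,n^\lambda$ and
$nh\geq1$, the claim follows.
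\proofend

{\it Proof of Theorem \ref{th-half}. }
Let $\delta>\lambda$ and $n\geq2$. Split $\Gamma_n$ into the sets on which
$h/2<|1-z|\leq h$, where $h=2,1,\frac12,\dots$ and $h\geq n^{-1}$. By
(\ref{cauchy}) and Proposition \ref{pro-arc},
\begin{equation}
\label{corner}
|\cS_n^\delta f(\bde)|\leq c\sum_h(nh)^{\lambda-\delta}\,\|f\|_\infty
\leq c\,\|f\|_\infty .
\end{equation}
Koornwinder and Schwartz \cite{Ko97} proved that, if
$\alpha-\frac12\geq\beta\geq0$, then for all $\bdx,\bdy\in B$ there is a
probability measure $\omega_{\bdx,\bdy}$ on $B$ such that
$$
p_{j,k}(\bdx)\,p_{j,k}(\bdy)=p_{j,k}(\bde)\int_Bp_{j,k}\,d\omega_{\bdx,\bdy}
\qquad\text{for all }0\leq k\leq j .
$$
If $f$ is a polynomial, it follows that
$T_\bdx f(\bdy)=\int_Bf\,d\omega_{\bdx,\bdy}$ is a polynomial in $\bdy$ with
$\|T_\bdx f\|_\infty\leq\|f\|_\infty$ and
$\cS_n^\delta f(\bdx)=\cS_n^\delta(T_\bdx f)(\bde)$. By (\ref{corner}),
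$\|\cS_n^\delta f\|_\infty\leq c\,\|f\|_\infty$ for all polynomials $f$, and hence
for all $f\in C(B)$. Convergence follows as in the proof of Theorem \ref{th-main}.
\proofend

\end{document}
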